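\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\iMor}{i_{\mathrm{Morse}}}
\newcommand{\av}[1]{\overline{#1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\title{Morse index and linear stability of the Lagrangian orbits\\ of arbitrary eccentricity in a three-body-type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
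Barutello, Jadanza and Portaluri computed the Morse index of the circular Lagrangian orbit for the $\alpha$-homogeneous potentials, $0<\alpha<2$, and for the logarithmic one ($\alpha=0$). We remove the assumption of circularity. For all $\alpha\in[0,2)$, all masses and all eccentricities, we express the Morse index of the orbit and of its iterates through two threshold functions, which also determine its stability. This proves, for the whole Lagrangian family, their conjecture that transitions of stability are limits of jumps of the Morse indices of the iterates.

Three regimes appear. For $\alpha\ge1$ a sufficiently dominant mass gives linear stability at every eccentricity. For $0<\alpha<1$ it makes every non-circular orbit unstable, and close to collision no choice of masses is stable. For $\alpha=0$, masses that are nearly but not exactly equal give linear stability at every eccentricity.
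\end{abstract}

\section*{Introduction and main results}

Let three positive masses move in the plane $\C$, with centre of mass at the origin, under one of the potentials
\[
U_\alpha(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^\alpha}\quad(0<\alpha<2),\qquad
U_0(q)=-\sum_{i<j}m_im_j\log|q_i-q_j|.
\]
The motions are the critical points of the action $\int\big(\frac12\sum m_i|\dot q_i|^2+U_\alpha(q)\big)\,dt$. If $a$ is an equilateral configuration of suitable size, then $q(t)=z(t)a$ is a motion exactly when $z=re^{i\theta}$ solves the \emph{generalised Kepler problem}
\begin{equation}\label{kepler}
\ddot z=-z/|z|^{\alpha+2}.\tag{K}
\end{equation}
We take a bounded solution with angular momentum $c>0$ and a pericentre at $t=0$, $\theta=0$. Up to scaling it is determined by its \emph{eccentricity}. The masses enter through one parameter. These two quantities are
\[
e=\frac{r_{\max}-r_{\min}}{r_{\max}+r_{\min}}\in[0,1),\qquad
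\beta=27\,\frac{m_1m_2+m_2m_3+m_1m_3}{(m_1+m_2+m_3)^2}\in(0,9].
\]
We denote the resulting \emph{Lagrangian orbit} by $\gamma_{\alpha,\beta,e}$.

Let $T$ and $\Theta$ be the time and the angle between consecutive pericentres, defined by continuity at $e=0$. Then $z(t+T)=e^{i\Theta}z(t)$. The \emph{$n$-th iterate} $\gamma^n_{\alpha,\beta,e}$ is the restriction of the orbit to $[0,nT]$. We regard it as a critical point of the action on the collision-free $W^{1,2}$ paths with $q(nT)=e^{in\Theta}q(0)$. When $n\Theta\in2\pi\Z$ this is the free loop space. Every non-circular periodic Lagrangian orbit, covered any number of times, arises in this way.

The linearised equations split into a Keplerian part and an \emph{essential} part. Let $M\in\mathrm{Sp}(4)$ be the monodromy of the latter over $[0,T]$, in coordinates that rotate and pulsate with $z$, and let $\U$ be the unit circle. The orbit is \emph{spectrally stable} if the eigenvalues (multipliers) of $M$ lie on $\U$. It is \emph{linearly stable} if $M$ is also diagonalisable, and \emph{hyperbolic} if no multiplier lies on $\U$.

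Barutello, Jadanza and Portaluri \cite{BJP} treated $e=0$. They computed the Morse index of the circular orbit and of its iterates. They also showed that the stability curve $\beta=9\big(\frac{2-\alpha}{2+\alpha}\big)^2$ is the envelope of the curves on which these indices jump, and conjectured that transitions of stability can always be approximated by such curves. Our first result covers all the remaining orbits. Put
\[
\varepsilon_\alpha=1\ \text{ if }\alpha\in[0,1),\qquad \varepsilon_\alpha=0\ \text{ if }\alpha\in[1,2).
\]

\begin{thmA}
There are continuous functions $\beta_-\le\beta_+$ of $(\alpha,e,\omega)\in[0,2)\times[0,1)\times\U$, with values in $[0,9]$, that have the following properties.
\begin{enumerate}
\item[(i)] For $\beta\in(0,9]$, the number $\omega$ is a multiplier if and only if $\beta=\beta_-(\omega)$ or $\beta=\beta_+(\omega)$.
\item[(ii)] $\beta_\pm(\omega)>0$ for $\omega\ne1$, and $\beta_-(1)=0$. Moreover $\beta_+(1)>0$ if and only if $\alpha<1$ and $e>0$.
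\item[(iii)] For $e>0$ and $n\ge1$, the $n$-th iterate of the solution of \eqref{kepler} has Morse index $2n-2+\varepsilon_\alpha$, and
\[
\iMor(\gamma^n_{\alpha,\beta,e})=2n-2+\varepsilon_\alpha+\sum_{\omega^n=1}\#\big\{j\in\{-,+\}:\beta<\beta_j(\omega)\big\}.
\]
\end{enumerate}
In particular, for $e>0$ the index is non-increasing in $\beta$. It equals $2(2n-2+\varepsilon_\alpha)$ for small $\beta$, and $2n-2+\varepsilon_\alpha$ for $\beta\ge36(1+\alpha)/(2+\alpha)^2$. It vanishes if and only if $\alpha\ge1$ and $n=1$.
\end{thmA}

Four values of these functions govern stability. Extending the notation of \cite{HLS}, we set
\[
\beta_0=\beta_+(1),\qquad\beta_s=\beta_-(-1),\qquad\beta_m=\beta_+(-1),\qquad\beta_k=\max_{\omega\in\U}\beta_+(\omega).
\]

\begin{thmB}
Let $\alpha\in[0,2)$, $e\in[0,1)$ and $\beta\in(0,9]$.
\begin{enumerate}
\item[(i)] Suppose that $\beta\notin\{\beta_0,\beta_s,\beta_m,\beta_k\}$. The orbit is linearly stable if
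\[
\beta_0<\beta<\beta_s\qquad\text{or}\qquad\max\{\beta_0,\beta_m\}<\beta<\beta_k,
\]
and it is spectrally unstable otherwise. Moreover $\beta_k\le\max\{\beta_0,\beta_s+\beta_m\}$.
\item[(ii)] The orbit is non-hyperbolic if and only if $\beta\le\beta_s$ or $\min\{\beta_0,\beta_m\}\le\beta\le\beta_k$.
\item[(iii)] These non-hyperbolic values form the closure in $(0,9]$ of the set of values at which the Morse index of some iterate jumps. Every point $(\alpha,e,\beta)$ at which stability changes lies on a locally uniform limit, as $n\to\infty$, of graphs $\beta=\beta_\pm(\alpha,e,\omega_n)$ across which the index of the $n$-th iterate jumps.
\end{enumerate}
\end{thmB}

Part (iii) is the conjecture of \cite{BJP} for the whole Lagrangian family. For circular orbits a dominant mass and a weak potential both favour stability. The next theorem shows that this changes as soon as $e>0$. We write $\mathrm B$ for Euler's Beta function.

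\begin{thmC}
\begin{enumerate}
\item[(i)] Let $1\le\alpha<2$. For every $e$, the orbit is linearly stable when $0<\beta<\beta_s$. For $e$ close to $1$, no other masses give linear stability.
\item[(ii)] Let $0\le\alpha<1$. For every $e>0$ we have $\beta_0>0$, and there is a real multiplier greater than $1$ when $0<\beta<\beta_0$.
\item[(iii)] Let $0<\alpha<1$. Linearly stable masses exist for small $e$. For $e$ close to $1$, the orbit is spectrally unstable for \emph{every} choice of masses.
\item[(iv)] Let $\alpha=0$. For every $e$ we have $\max\{\beta_0,\beta_m\}<\beta_k=9$. Hence the orbit is linearly stable for all $\beta<9$ close enough to $9$.
\item[(v)] Let $0<\alpha<2$. As $e\to1$ we have $\beta_k\to0$ and
\[
\beta_s\sim\frac{36(2-\alpha)}{(2+\alpha)\,\mathrm B\big(\frac1\alpha+\frac12,\frac12\big)\,\mathrm B\big(\frac{2+3\alpha}{4-2\alpha},\frac12\big)}\Big(\frac{1-e}2\Big)^{1+3\alpha/2}.
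\]
Thus, for fixed masses and $e$ close to $1$, we have $\iMor(\gamma^n_{\alpha,\beta,e})=2n-2+\varepsilon_\alpha$ for all $n$.
\end{enumerate}
\end{thmC}

We now relate these statements to earlier work. \emph{The Newtonian case $\alpha=1$ is known.} The indices were studied by Hu and Sun \cite{HS} and, for the Kepler problem, by Kavle, Offin and Portaluri \cite{KOP}. Hu, Long and Sun \cite{HLS} constructed the curves $\beta_s,\beta_m,\beta_k$. Hu, Wu and Zhu \cite{HWZ} recently proved that $\beta_s<\beta_m$ for $e>0$. Hu and Wu \cite{HW}, building on Wang and Zhou \cite{WZ}, then completed the Newtonian diagram. At $\alpha=1$ the formula in Theorem~C(v) reads $\beta_s\sim\frac{8\sqrt2}{\pi^2}(1-e)^{5/2}$, in agreement with \cite{HW}. The two papers \cite{HWZ,HW} rely on the explicit form of the Kepler ellipse, which has no counterpart for general $\alpha$.

For $\alpha\ne1$ and $e>0$, the closest work we know is by Mart\'inez, Sam\`a and Sim\'o \cite{MSS1,MSS2}. They use normal forms for small $e$, asymptotics near collision for fixed masses under non-degeneracy hypotheses, and numerical computation in between. We claim no priority over what their numerical diagrams display. Our results need no such hypotheses, and those near collision are uniform in the masses. To our knowledge, Theorems A--C are new for $\alpha\neq1$ and $e>0$.

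Our description is less complete than the Newtonian one. For $e>0$ the functions $\beta_\pm$ are not given in closed form. For $\alpha\ne1$ we do not decide whether $\beta_s<\beta_m$ at every $e>0$ (see Remark~\ref{finite}), nor where $\beta_0$ lies relative to $\beta_s$ and $\beta_m$ at intermediate eccentricities. The theorems hold whatever this order is.

The monotonicity in $\beta$ used in Section~\ref{essential} is an idea of \cite{HLS}. The main new step is the computation of the Keplerian index in Section~\ref{keplersec}, where $\varepsilon_\alpha$ comes from the sign of $d\Theta/de$. The monotonicity of $\Theta$ is due to Castelli \cite{Cas1,Cas2} and Rojas \cite{Roj}. Since we need the derivative itself, Appendix~\ref{apsidal} gives a short independent proof. Section~\ref{stability} uses a product formula of Hill type, as in \cite{HOW}. Section~\ref{collision} combines a blow-up as in \cite{MSS2} with Cauchy estimates in a complex mass parameter. Exterior powers were used near the Newtonian collision in \cite{HW}.

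\section{A decomposition of the second variation}

Throughout the paper we write
\[
\kappa=1+\frac\alpha2,\qquad\ell=1-\frac\alpha2,\qquad\sigma=\sqrt{1-\beta/9},\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S_\sigma=\kappa\diag(1+\sigma,1-\sigma).
\]
Give the configuration space, which has complex dimension two, the mass metric, and scale $a$ so that $\nabla U_\alpha(a)=-a$. We use the following reduction \cite[Section 1.2]{BJP}, which goes back to Meyer and Schmidt \cite{MS}. There is an orthonormal complex basis $a_1=a/|a|$, $a_2$ such that the Hessian of $U_\alpha$ at $a$ is $S_1-I$ on $\C a_1\cong\R^2$, is $S_\sigma-I$ on $\C a_2\cong\R^2$, and has no mixed terms.

Write a variation of $\gamma^n_{\alpha,\beta,e}$ as $z(w^Ka_1+w^Ea_2)$. The boundary condition says that $w^K$ and $w^E$ are $nT$-periodic. By \eqref{kepler},
\[
|(zw)^{\textstyle\cdot}|^2=r^2|\dot w|^2+2c\langle Jw,\dot w\rangle+r^{-\alpha}|w|^2+(r\dot r|w|^2)^{\textstyle\cdot}.
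\]
Hence the second variation is $Q_1(w^K)+Q_\sigma(w^E)$, where
\begin{equation}\label{Q}
\begin{split}
Q_\sigma(w)&=\int\big(r^2|\dot w|^2+2c\langle Jw,\dot w\rangle+r^{-\alpha}\langle S_\sigma w,w\rangle\big)\,dt\\
&=c\int\big(|w'|^2+2\langle Jw,w'\rangle+\rho\langle S_\sigma w,w\rangle\big)\,d\theta .
\end{split}
\end{equation}
Here $'=d/d\theta$ and $\rho=r^{2-\alpha}/c^2$. The form $Q_1$ is the second variation of the Kepler problem. The essential equation, whose monodromy is $M$, is
\begin{equation}\label{ess}
w''+2Jw'=\rho S_\sigma w.
\end{equation}
On its solutions the symplectic form $\Omega(v,w)=\langle v,r^2\dot w+cJw\rangle-\langle r^2\dot v+cJv,w\rangle$ is constant.

Both $\rho$ and $\Theta$ are invariant under scaling. If we scale to $c=1$, then $u=1/r$ satisfies
\begin{equation}\label{u}
u''+u=u^{\alpha-1},\qquad\rho=u^{\alpha-2}.
\end{equation}
So $\rho$ is even and $\Theta$-periodic, and for $e>0$ it is strictly increasing on $[0,\Theta/2]$. Both $\rho$ and $\Theta$ depend continuously on $(\alpha,e)$ and analytically on $e$, also at $e=0$.

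For $\omega\in\U$, extend $Q_\sigma$ to a Hermitian form on $\{w\in W^{1,2}([0,T],\C^2):w(T)=\omega w(0)\}$. Let $i_\omega(\sigma)$ and $\nu_\omega(\sigma)$ be its index and nullity. Then $\nu_\omega(\sigma)=\dim\ker(M-\omega)$, and both numbers are unchanged by $\omega\mapsto\bar\omega$. Decomposing the $nT$-periodic functions under translation by $T$ gives Bott's formula \cite{Bott}:
\begin{equation}\label{bott}
\iMor(\gamma^n_{\alpha,\beta,e})=\sum_{\omega^n=1}\big(i_\omega(1)+i_\omega(\sigma)\big).
\end{equation}
Finally, with $\xi=re^{\theta J}w$, we have $Q_\sigma=Q_0+\sigma\mathcal B$, where
\begin{equation}\label{pencil}
Q_0(w)=\int\Big(|\dot\xi|^2+\frac\alpha2r^{-\alpha}|w|^2\Big)dt,\qquad
\mathcal B(w)=\kappa\int r^{-\alpha}\big(|w_1|^2-|w_2|^2\big)\,dt.
\end{equation}

\section{The $\omega$-index of the generalised Kepler problem}\label{keplersec}

\begin{prop}\label{kepindex}
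For $\omega\neq1$ we have $i_\omega(1)=2$ and $\nu_\omega(1)=0$. For $e>0$ we have $i_1(1)=\varepsilon_\alpha$, while $\nu_1(1)=2$ if $\alpha\ne1$ and $\nu_1(1)=3$ if $\alpha=1$. For $e=0$ we have $i_1(1)=0$ and $\nu_1(1)=3$.
\end{prop}

\begin{proof}
Take $c=1$. An integration by parts gives
\[
Q_1(w)=\int_0^\Theta\big(|w_1'|^2+(2\kappa\rho-4)|w_1|^2+|w_2'+2w_1|^2\big)\,d\theta.
\]
Let $\mathcal H=-d^2/d\theta^2+2\kappa\rho-4$. For $e=0$ we have $\mathcal H=-d^2/d\theta^2-(2-\alpha)$ and $\Theta=2\pi/\sqrt{2-\alpha}$, and the statement follows from Fourier series. Let $e>0$. By \eqref{u}, the function $\varphi=uu'$ solves $\mathcal H\varphi=0$. It is periodic and vanishes exactly at the multiples of $\Theta/2$.

\emph{Step 1: $\omega\ne1$.} Here $w_2\mapsto w_2'$ is an isomorphism onto $L^2$. So $Q_1$ has the index and nullity of $\mathcal H$ with $\omega$-periodic conditions. Since $\varphi$ has two zeros per period, $0$ is the second or third periodic eigenvalue of $\mathcal H$. By the oscillation theory of Hill's equation \cite{East}, these two eigenvalues lie strictly between the second and the third $\omega$-periodic eigenvalue. The index is therefore $2$ and the nullity is $0$.

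\emph{Step 2: reduction for $\omega=1$.} We may use real functions, and in this proof a bar denotes the mean over a period. Minimise over $w_2$. The constants $w_2$ contribute $1$ to the nullity, and what remains is the form of the operator
\[
\mathcal I\psi=\mathcal H\psi+4\av\psi
\]
on periodic functions. On odd functions this is the Dirichlet problem for $\mathcal H$ on $[0,\Theta/2]$. There $\varphi$ has no interior zero, so the index is $0$ and the nullity is $1$. It remains to study even functions.

Scale the Kepler solutions $z_e$ so that $T$ does not depend on $e$, and let $(x,y)=\partial_ez_e/z_e$. This solves \eqref{ess} with $\sigma=1$. The function $x$ is even and periodic, and it is non-zero because $r_{\max}/r_{\min}$ varies with $e$. Also $y(\theta+\Theta)=y(\theta)+d\Theta/de$. By \eqref{ess}, $y'+2x$ is a constant $P$, and $\mathcal Hx=-2P$. Taking means gives $P=k+2\av x$, where $k=\Theta^{-1}d\Theta/de$. Thus
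\begin{equation}\label{two}
\mathcal Ix=-2k,\qquad\mathcal I1=2\kappa\rho.
\end{equation}
By Lemma~\ref{angle}, $\sgn k=\sgn(\alpha-1)$.

\emph{Step 3: the even kernel.} Suppose that $\psi\ne0$ is even, $\mathcal I\psi=0$ and $\av\psi=0$. Then $\mathcal H\psi=0$, and $\av{\rho\psi}=0$ by \eqref{two}. Sturm's separation theorem, applied to $\psi$ and $\varphi$, shows that $\psi$ has exactly one zero $\theta_0$ in $(0,\Theta/2)$. Then $(\rho-\rho(\theta_0))\psi$ has constant sign and zero mean, which is absurd. So $\psi\mapsto\av\psi$ is injective on the even kernel.

Pairing a kernel element $\psi$ with $x$ gives $k\av\psi=0$. Hence the even kernel is trivial for $\alpha\ne1$, and it is spanned by $x$ for $\alpha=1$.

\emph{Step 4: the even index.} Let $\alpha\ne1$. By Step 3 the index does not depend on $e\in(0,1)$, so we take $e$ small. By \eqref{two} and the symmetry of $\mathcal I$ we have $k=-\kappa\,\av{\rho x}$. The matrix of the form $\av{\psi\,\mathcal I\psi}$ in the basis $1,x$ is
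\[
\begin{pmatrix}2\kappa\av\rho&-2k\\-2k&-2k\av x\end{pmatrix},
\qquad\text{with determinant }\ 4\kappa k\,(\av{\rho x}-\av\rho\,\av x).
\]
Put $C(\theta)=\cos(2\pi\theta/\Theta)$. Then $\rho=1-(2-\alpha)eC+O(e^2)$ and $x=-C+\mathrm{const}+O(e)$. So the last bracket is $(2-\alpha)e/2+O(e^2)>0$. The matrix is therefore positive definite if $\alpha>1$, and indefinite if $\alpha<1$.

By \eqref{two}, the $\mathcal I$-orthogonal complement of $1,x$ is defined by $\av\psi=0$ and $\av{e^{-1}(\rho-1)\psi}=0$. As $e\to0$ these constraints converge to $\av\psi=\av{C\psi}=0$, under which the form at $e=0$ is coercive on even functions. So $\mathcal I$ is positive on the complement for small $e$, and the index is $\varepsilon_\alpha$.

For $\alpha=1$ the index is $0$, because a negative direction would persist for $\alpha$ slightly greater than $1$.
\end{proof}

\section{The $\omega$-index of the essential part}\label{essential}

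\begin{lem}\label{mono}
\begin{enumerate}
\item[(a)] $Q_0$ is positive definite unless $\alpha=0$ and $\omega=e^{\pm i\Theta}$. In that case $\omega\ne\pm1$, $Q_0\ge0$, $\nu_\omega(0)=1$, and $i_\omega(\sigma)\ge1$ for all $\sigma>0$.
\item[(b)] For $\sigma>0$, the form $Q_0$ is positive definite on $\ker Q_\sigma$. For $0<\sigma<\sigma'$ we have $i_\omega(\sigma')\ge i_\omega(\sigma)+\nu_\omega(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{ess}, a common kernel element of $Q_0$ and $Q_\sigma$, $\sigma\ne0$, satisfies $S_\sigma w=S_0w$ and so vanishes. Since $Q_0\geq0$, this proves the first claim of (b). Next,
\[
Q_{\sigma'}=\frac{\sigma'}\sigma Q_\sigma-\Big(\frac{\sigma'}\sigma-1\Big)Q_0 .
\]
On the non-positive spectral subspace of $Q_\sigma$ both terms are non-positive, and they vanish together only at $0$. This proves (b).

By \eqref{pencil}, $Q_0(w)=0$ with $w\ne0$ means that $\alpha=0$ and that $\xi$ is a constant with $\xi=\omega e^{\Theta J}\xi$. For $\alpha=0$ we have $\pi<\Theta\le\sqrt2\pi$ by Lemma~\ref{angle}. So $\omega=e^{\pm i\Theta}\ne\pm1$, and $\xi$ is an eigenvector of $J$. Then $|w_1|=|w_2|$, and $Q_\sigma(w)=0$ for every $\sigma$. As $w\notin\ker Q_\sigma$ for $\sigma>0$, the form $Q_\sigma$ has a negative direction.
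\end{proof}

\begin{proof}[Proof of Theorem A]
Let $\Lambda_1(\sigma)\le\Lambda_2(\sigma)\le\cdots$ be the eigenvalues of $Q_\sigma$ in $L^2(d\theta)$, with $c=1$. They are continuous in $(\alpha,e,\omega,\sigma)$. Proposition~\ref{kepindex} gives $\Lambda_2(1)\le0\le\Lambda_3(1)$. By Lemma~\ref{mono}, $\Lambda_3(\sigma)>0$ for $0\le\sigma<1$. By the same lemma, for $j=1,2$ there is $\sigma_j\in[0,1]$ such that
\[
\Lambda_j>0\ \text{ on }(0,\sigma_j),\qquad\Lambda_j(\sigma_j)=0,\qquad\Lambda_j<0\ \text{ on }(\sigma_j,\infty).
\]
These sign conditions make $\sigma_j$ continuous in $(\alpha,e,\omega)$. Define
\[
\beta_+=9(1-\sigma_1^2),\qquad\beta_-=9(1-\sigma_2^2).
\]
For $\beta\in(0,9]$ we obtain
\begin{equation}\label{count}
i_\omega(\sigma)=\#\{j:\beta<\beta_j(\omega)\},\qquad\nu_\omega(\sigma)=\#\{j:\beta=\beta_j(\omega)\}.
\end{equation}
This gives (i). Since $\sigma_j<1$ exactly when $\Lambda_j(1)<0$, part (ii) follows from Proposition~\ref{kepindex}. Part (iii) follows from that proposition, \eqref{bott} and \eqref{count}. Finally, \eqref{pencil} shows that $Q_\sigma\ge0$ when $\kappa\sigma\le\alpha/2$, that is, when $\beta\ge36(1+\alpha)/(2+\alpha)^2$.
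\end{proof}

\begin{rmk}\label{circ}
For $e=0$, equation \eqref{ess} has a solution of frequency $\nu$ exactly when $\beta=36\nu^2(2-\alpha-\nu^2)/(2+\alpha)^2$. These are the jump curves of \cite{BJP}. The value $\nu=1$ gives the curve $\beta=36(1-\alpha)/(2+\alpha)^2$ of their main theorem, and $\omega=e^{i\nu\Theta}$ in our notation. Thus at $e=0$ we have
\[
\beta_0=0,\qquad\beta_s=\beta_m=\tfrac34\beta_k,\qquad\beta_k=9\Big(\frac{2-\alpha}{2+\alpha}\Big)^2.
\]
\end{rmk}

\begin{rmk}
For $N$ bodies and $\alpha=0$, the Hessian of the potential is the real part of a complex quadratic form. By Takagi's factorisation, the second variation along any homographic solution generated by \eqref{kepler} splits into $Q_1$ and $N-2$ forms $Q_{\sigma}$ with $\sigma\ge0$. If the central configuration is a non-degenerate minimum modulo similarities, all these $\sigma$ are less than $1$. Formula \eqref{count} and Theorem~B then apply to each block.
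\end{rmk}

\section{Relation between linear stability and Morse index}\label{stability}

Put $\eta=2-\omega-\omega^{-1}$. Then $\omega\in\U$ corresponds to $\eta\in[0,4]$, and we regard $\beta_\pm$ as functions of $\eta$. Since $M$ is symplectic,
\begin{equation}\label{F}
F(\beta,\eta):=\omega^{-2}\det(M-\omega)=\eta^2-N\eta+D,\qquad N=4-\tr M,\quad D=\det(M-I).
\end{equation}
The orbit is spectrally stable exactly when both roots of $F(\beta,\cdot)$ lie in $[0,4]$. The substitution $w\mapsto Jw$ turns $\sigma$ into $-\sigma$, so $F$ is an entire function of $\beta$.

\begin{lem}\label{sign}
For $\beta\in(0,9)$ and $\eta\in[0,4]$, the sign of $F(\beta,\eta)$ is that of $(\beta-\beta_-(\eta))(\beta-\beta_+(\eta))$. In particular $\sgn D=\sgn(\beta-\beta_0)$. Moreover,
\begin{equation}\label{product}
F(\beta,4)\ge16\Big(\frac\beta{\beta_s}-1\Big)\Big(\frac\beta{\beta_m}-1\Big)\qquad\text{for }\beta\ge\beta_m.
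\end{equation}
\end{lem}

\begin{proof}
We first show that a zero of $F(\cdot,\eta)$ in $(0,9)$ has order $\nu_\omega$. Extend $\Omega$ sesquilinearly. The range of $M-\omega$ is the $\Omega$-orthogonal of its kernel. For $v,w$ in the kernel, variation of constants gives
\[
\Omega(Mv,\partial_\sigma M\,w)=\mathcal B(v,w)=-Q_0(v,w)/\sigma.
\]
By Lemma~\ref{mono}(b) this form is definite. So $\partial_\sigma M$ induces an isomorphism from the kernel to the cokernel of $M-\omega$, and the determinant vanishes to order exactly $\nu_\omega$.

Let $\beta=0$ and $e>0$. Time translations and rotations give two periodic solutions of \eqref{ess} that span a Lagrangian plane, so $M$ is unipotent. By continuity this also holds for $e=0$. Hence $F(0,\eta)=\eta^2$. With \eqref{count}, this proves the sign rule for $\eta>0$. The case $\eta=0$ follows by continuity, because in $(0,9)$ the function $D$ vanishes only at $\beta_0$.

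Gronwall's inequality gives $|F(\beta,4)|\le Ce^{C|\beta|^{1/2}}$ for complex $\beta$. At a complex zero there is an antiperiodic solution $w\ne0$ with $Q_0(w)+\sigma\mathcal B(w)=0$. Since $Q_0(w)>0$, the number $\sigma$ is real and non-zero. So all the zeros other than $\beta_s$ and $\beta_m$ are negative numbers $-\zeta_j$. Hadamard's theorem gives
\[
F(\beta,4)=16\Big(1-\frac\beta{\beta_s}\Big)\Big(1-\frac\beta{\beta_m}\Big)\prod_j\Big(1+\frac\beta{\zeta_j}\Big),
\]
and \eqref{product} follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
(i) If $\beta>\beta_k$, the orbit is hyperbolic by \eqref{count}. If $\beta<\beta_0$, then $D<0$. So $F(\beta,\cdot)$ has a negative root, which gives a real multiplier greater than $1$. If $\beta_s<\beta<\beta_m$, then $F(\beta,4)<0$. So there is a root greater than $4$, which gives a multiplier less than $-1$.

If $\beta_0<\beta<\beta_s$, each of the continuous functions $\beta_-$ and $\beta_+$ takes the value $\beta$ somewhere in $(0,4)$. If $\max\{\beta_0,\beta_m\}<\beta<\beta_k$, then $\beta_+$ takes the value $\beta$ on both sides of its maximum. In either case \eqref{count} provides four independent eigenvectors with eigenvalues on $\U$. So the orbit is linearly stable.

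In the second case both roots of $F(\beta,\cdot)$ lie in $(0,4)$, whence $F(\beta,4)<16$. By \eqref{product} this means $\beta<\beta_s+\beta_m$. The bound on $\beta_k$ follows.

(ii) The non-hyperbolic values are the positive values taken by $\beta_-$ or $\beta_+$. It suffices to show that $\beta_+\ge\min\{\beta_0,\beta_m\}$ and $\beta_-\le\beta_s$.

If the first inequality fails, $\beta_+$ takes some value $\beta<\beta_0$ twice in $(0,4)$. Then $D>0$, contrary to Lemma~\ref{sign}. If the second fails at $\eta_*$, choose $\beta\in(\beta_s,\beta_-(\eta_*))$. Then $\beta_-$ takes this value twice in $(0,4)$, so $D>0$ and $\beta>\beta_0$. Now $\beta_+$ also takes the value $\beta$ in $(0,\eta_*)$. By \eqref{count}, $M$ has six independent eigenvectors, which is absurd.

(iii) By \eqref{bott} and \eqref{count}, the index of the $n$-th iterate jumps exactly at the positive values $\beta_\pm(\omega)$ with $\omega^n=1$. All the jumps have the same sign, so none of them cancel. The first claim follows from the density of the roots of unity.

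A point where stability changes is a limit of spectrally stable points, so it is not hyperbolic. It therefore lies on a graph $\beta=\beta_j(\alpha,e,\omega_*)$. Choose $n$-th roots of unity $\omega_n\to\omega_*$. By continuity, $\beta_j(\cdot,\cdot,\omega_n)\to\beta_j(\cdot,\cdot,\omega_*)$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem C, first part]
The first sentence of (i) and all of (ii) follow from Theorem~A(ii) and the proof of Theorem~B(i). For small $e$ we have $\beta_0<\beta_s$, by Remark~\ref{circ} and continuity. This gives the existence claim in (iii). For $\alpha=0$, Lemma~\ref{mono}(a) shows that $\beta_+(\omega)=9$ exactly for $\omega=e^{\pm i\Theta}\ne\pm1$. This gives (iv).
\end{proof}

\section{Orbits close to collision}\label{collision}

In this section $\alpha\in(0,2)$ is fixed and $e\to1$. Constants $C$ depend only on $\alpha$, and $f\asymp g$ means $C^{-1}\le f/g\le C$. We normalise the energy $E=\frac12|\dot z|^2-r^{-\alpha}/\alpha$ to $-1/\alpha$, and put
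\[
\varrho=r_{\min},\qquad v_0=\sqrt{2/\alpha},\qquad d=1+\frac{3\alpha}2,\qquad b=\kappa(1-\sigma).
\]
At both apsides $c^2=v_0^2(r^{2-\alpha}-r^2)$. Hence $r_{\max}\to1$, $\varrho\sim(1-e)/2$ and $c\asymp\varrho^\ell$. Also $\beta\sim18b/\kappa$ as $b\to0$.

\subsection{Blow-up}

Introduce the time $\tau$ by $d\tau=r^{-\kappa}dt$, so that one period is $-L\le\tau\le L$. The functions $v=r_\tau/r$ and $g=\theta_\tau=cr^{-\ell}$ satisfy
\[
v_\tau=v^2/v_0^2+g^2-1,\qquad g_\tau=-\ell vg,\qquad v^2+g^2=v_0^2(1-r^\alpha).
\]
On $[0,L]$ we have $0\le v,g\le v_0$, and $v(0)=v(L)=0$. Therefore
\[
\int_0^L\Big(1-\frac v{v_0}\Big)d\tau\le\int_0^L\Big(1-\frac{v^2}{v_0^2}\Big)d\tau=\int_0^Lg^2\,d\tau\le v_0\int_0^Lg\,d\tau=\frac{v_0\Theta}2 .
\]
Since $\Theta$ is bounded by Lemma~\ref{angle}, we get
\begin{equation}\label{tube}
\int_0^L(v_0-v+g)\,d\tau\le C,\qquad r/\varrho\asymp e^{v_0|\tau|},\qquad e^{v_0L}\asymp\varrho^{-1}.
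\end{equation}
On bounded intervals of $\tau$, the solution converges to the parabolic one:
\begin{equation}\label{parab}
v=v_0\tanh(\ell v_0\tau),\qquad g=v_0\sech(\ell v_0\tau),\qquad(r/\varrho)^\ell=\cosh(\ell v_0\tau).
\end{equation}
In the time $\tau$ the form and the essential equation read
\begin{gather}
Q_\sigma(w)=\int r^\ell\big(|w_\tau|^2+2g\langle Jw,w_\tau\rangle+\langle S_\sigma w,w\rangle\big)\,d\tau,\notag\\
w_{\tau\tau}+(\ell v+2gJ)w_\tau=\diag(2\kappa-b,\,b)\,w.\label{tauode}
\end{gather}

\begin{lem}\label{hyper}
Let $b_*\in(0,\kappa)$. For $e$ close enough to $1$, the form $Q_\sigma$ is positive definite for all $\omega\in\U$ and all $b\in[b_*,\kappa]$. In particular $\beta_k\to0$.
\end{lem}

\begin{proof}
Put $\|w\|^2=\int r^\ell|w|^2d\tau=\int r^{-\alpha}|w|^2dt$ and $m=\alpha b_*/(4\kappa)$, so that $m<b_*/2$.

The action of a path in the Kepler problem is at least $v_0\int|z|^{-\alpha/2}|dz|$, with equality at zero energy. This integral is $v_0/\ell$ times the length of the path $z^\ell$, and for the parabolic orbit $z^\ell$ runs along a straight line. So on that orbit $Q_1\ge0$ for compactly supported $w$. By \eqref{pencil}, on the same orbit,
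\[
Q_\sigma=(1-\sigma)Q_0+\sigma Q_1\ge2m\|w\|^2\qquad\text{for }b\ge b_*.
\]
Fix $K>0$. By \eqref{parab} and the continuity of the lowest Dirichlet eigenvalue, the following holds for $e$ close to $1$: if $w$ is supported in $|\tau|\le2K$ and $b\in[b_*,\kappa]$, then $Q_\sigma(w)\ge m\|w\|^2$.

By \eqref{tube} we can choose $K$, independently of $e$, so large that $g^2\le b_*/2$ for $K\le|\tau|\le L$. For $w$ supported there, $Q_\sigma(w)\ge\int r^\ell(b-g^2)|w|^2d\tau\ge m\|w\|^2$.

Enlarging $K$, take cut-off functions with $\phi_1^2+\phi_2^2=1$ and $\phi_{1,\tau}^2+\phi_{2,\tau}^2\le m/2$, such that $\phi_1=1$ for $|\tau|\le K$ and $\phi_1=0$ for $|\tau|\ge2K$. Then
\[
Q_\sigma(w)=Q_\sigma(\phi_1w)+Q_\sigma(\phi_2w)-\int r^\ell(\phi_{1,\tau}^2+\phi_{2,\tau}^2)|w|^2d\tau\ge\frac m2\|w\|^2.\qedhere
\]
\end{proof}

\subsection{The characteristic polynomial for small $b$}

We now regard $N$ and $D$ in \eqref{F} as entire functions of $b$. Put
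\[
\lambda_1(b)=\sqrt{\ell^2v_0^2/4+2\kappa-b},\qquad\lambda_2(b)=\sqrt{\ell^2v_0^2/4+b}.
\]
Then $2\lambda_1(0)=v_0d$ and $2\lambda_2(0)=v_0\ell$. Fix a closed disc $|b|\le b_1$ on which both functions are holomorphic and $\Re\lambda_1>\Re\lambda_2>0$.

\begin{lem}\label{growth}
For $|b|\le b_1$ we have $|N|\le Ce^{2L\Re\lambda_1}$ and $|D|\le Ce^{2L\Re(\lambda_1+\lambda_2)}$.
\end{lem}

\begin{proof}
On $[0,L]$, compare \eqref{tauode} with the constant system obtained by setting $v=v_0$ and $g=0$. The latter has the four distinct exponents $-\ell v_0/2\pm\lambda_j$, so it is diagonalisable uniformly in $b$. By \eqref{tube}, the difference of the coefficient matrices is bounded in $L^1$. Gronwall's inequality then bounds the propagator by $Ce^{(\Re\lambda_1-\ell v_0/2)L}$. It bounds the second exterior power of the propagator by $Ce^{(\Re(\lambda_1+\lambda_2)-\ell v_0)L}$.

On $[-L,0]$ the same bounds hold with $v_0$ replaced by $-v_0$. Multiply them, and use $D=2-2\tr M+\tr\bigwedge^2M$.
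\end{proof}

\begin{lem}\label{taylor}
At $b=0$ we have $N=N_1b+O(b^2)$ and $D=D_2b^2+O(b^3)$. Let $\chi=c\,\partial_c\Theta$, the derivative being taken at fixed energy. Then $|\chi|\le C$, and as $e\to1$,
\[
N_1\sim\frac2\ell\,\mathrm B\Big(\frac1\alpha+\frac12,\frac12\Big)\mathrm B\Big(\frac d{2\ell},\frac12\Big)\varrho^{-d},
\qquad D_2=-\chi\,G\quad\text{with }G\asymp\varrho^{-d-\ell}.
\]
\end{lem}

\begin{proof}
At $b=0$, a basis of solutions is
\[
X_1=\dot z/z=(\dot r/r,\dot\theta),\qquad X_2=(0,1),\qquad Y_1=\partial_Ez/z,\qquad Y_2=\partial_cz/z.
\]
The numbers $\Omega(X_1,w)$ and $\Omega(X_2,w)$ are the variations of $E$ and $c$ along $w$. Hence $\Omega(X_i,X_j)=0$ and $\Omega(X_i,Y_j)=\delta_{ij}$. Evaluating at $t=0$ gives $\Omega(Y_1,Y_2)=0$. Differentiating $z(t+T)=e^{i\Theta}z(t)$ shows that in this basis
\[
M_0=\begin{pmatrix}I&-A\\0&I\end{pmatrix},\qquad A=\begin{pmatrix}T_E&T_c\\-\Theta_E&-\Theta_c\end{pmatrix}.
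\]
The matrix $A$ is symmetric because $M_0$ is symplectic. Scaling gives $T_E+\ell cT_c=\kappa T$ and $\Theta_E+\ell c\Theta_c=0$. Therefore
\[
A=\begin{pmatrix}\kappa T-\ell^2c\chi&\ell\chi\\\ell\chi&-\chi/c\end{pmatrix},\qquad\det A=-\kappa T\chi/c.
\]
If $w$ is a solution for the parameter $b$, then $\frac d{dt}\Omega(X_i,w)=br^{-\alpha}\langle X_i,\diag(-1,1)w\rangle$. So $M=M_0(I+bW+O(b^2))$, where $W$ is traceless and has lower left block
\[
V_{ij}=\int_0^Tr^{-\alpha}\langle X_i,\diag(-1,1)X_j\rangle\,dt.
\]
It follows that $N=b\tr(AV)+O(b^2)$ and $D=b^2\det A\det V+O(b^3)$.

We estimate these matrices. The period $T=2\int_0^Lr^\kappa d\tau$ tends to that of the radial orbit, by \eqref{tube} and dominated convergence in the variable $L-\tau$:
\[
T\to\frac2{v_0}\int_0^1\frac{dr}{\sqrt{r^{-\alpha}-1}}=v_0\,\mathrm B\Big(\frac1\alpha+\frac12,\frac12\Big).
\]
The virial identity gives $V_{22}=\int r^{-\alpha}dt=T/\ell$. Next, $V_{12}=\int r^{-\alpha}d\theta=O(\varrho^{-\alpha})$. Finally $V_{11}=\int r^{-d}(g^2-v^2)\,d\tau$, so \eqref{tube} and \eqref{parab} give
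\[
\varrho^dV_{11}\to\frac{v_0}\ell\int_\R(\sech x)^{d/\ell}(2\sech^2x-1)\,dx=\frac{v_0\alpha}{\ell\kappa}\,\mathrm B\Big(\frac d{2\ell},\frac12\Big).
\]
Since $2\alpha<d$, we have $\det V\asymp\varrho^{-d}$. This proves the formula for $D_2$.

Lemma~\ref{growth} and Cauchy's estimate, applied to $De^{-2L(\lambda_1+\lambda_2)}$, give $|D_2|\le C\varrho^{-d-\ell}$. Hence $|\chi|\le C$. Consequently
\[
N_1=\tr(AV)=(\kappa T+o(1))V_{11}+O(\varrho^{-\alpha})+O(\varrho^{-\ell}),
\]
which gives the stated asymptotics.
\end{proof}

\subsection{End of the proof of Theorem C}

By Lemma~\ref{growth}, the functions $Ne^{-2L\lambda_1}$ and $De^{-2L(\lambda_1+\lambda_2)}$ are bounded on $|b|\le b_1$, uniformly in $e$. Cauchy's estimates and Lemma~\ref{taylor} give, for $0\le b\le b_1/2$,
\begin{align}
N&=N_1b\,e^{2L(\lambda_1(b)-\lambda_1(0))}\,(1+O(b)),\label{Nb}\\
D&=b^2e^{2L(\lambda_1(b)+\lambda_2(b))}\,\big(-\chi G_1+O(b)\big),\qquad G_1\asymp1,\label{Db}
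\end{align}
where the $O(b)$ terms are uniform in $e$. Fix $b_*$ so small that the last factor in \eqref{Nb} is at least $1/2$ on $[0,b_*]$. Put $\hat b=9/N_1$. Then $\hat b\asymp\varrho^d$, and $\hat b<L^{-2}$ for $e$ close to $1$.

\emph{The range $b\ge\hat b$.} On $(0,L^{-2}]$ we have $N=N_1b(1+o(1))$ uniformly. On $[L^{-2},b_*]$ we have $N\ge C^{-1}L^{-2}e^{2L\lambda_1(b_*)}$, which tends to infinity. So $N>8$ on $[\hat b,b_*]$. Since $N$ is the sum of the two roots of \eqref{F}, this rules out spectral stability. For $b\ge b_*$ the orbit is hyperbolic by Lemma~\ref{hyper}. Thus the orbit is spectrally unstable for all $b\ge\hat b$.

\emph{The range $b\le\hat b$.} Here \eqref{Db} gives $|D|\le C\varrho^{2d}\varrho^{-d-\ell}\to0$. Therefore, uniformly,
\[
F(\beta,4)=16-4N_1b+o(1).
\]
This is negative at $b=\hat b$. By Lemma~\ref{sign}, the mass parameter corresponding to $\hat b$ lies strictly between $\beta_s$ and $\beta_m$. The value of $b$ corresponding to $\beta_s$ is then $(4+o(1))/N_1$. With $\beta\sim18b/\kappa$ and Lemmas~\ref{hyper} and~\ref{taylor}, this proves (v).

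We also see that every $\beta>\beta_s$ is spectrally unstable, since either $\beta<\beta_m$ or $b\ge\hat b$. At $\beta=\beta_s$ the multiplier $-1$ has geometric multiplicity one and even algebraic multiplicity, so $M$ is not diagonalisable. This completes the proof of (i).

Finally, let $\alpha<1$. Lemma~\ref{slope} gives $\chi\ge C^{-1}\varrho^\alpha$, whereas $b\le\hat b=o(\varrho^\alpha)$. By \eqref{Db}, $D<0$ on all of $(0,\hat b]$. These masses are therefore spectrally unstable too, and (iii) is proved.\qed

\begin{rmk}\label{finite}
The only zeros of $F(\cdot,4)$ with positive real part are $\beta_s$ and $\beta_m$. By the residue theorem, $(\beta_m-\beta_s)^2$ is analytic in $e\in[0,1)$. For $\alpha\in(0,2)$ we have just seen that it is positive near $e=1$. Hence $\beta_s<\beta_m$ for all but finitely many eccentricities.
\end{rmk}

\appendix
\section{The apsidal angle}\label{apsidal}

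\begin{lem}\label{angle}
We have $\Theta=2\pi/\sqrt{2-\alpha}$ at $e=0$, and $\Theta\equiv2\pi$ for $\alpha=1$. For $\alpha\ne1$ and $e\in(0,1)$, the derivative $d\Theta/de$ is non-zero and has the sign of $\alpha-1$. In that case $\Theta$ lies strictly between $2\pi/\sqrt{2-\alpha}$ and $2\pi/(2-\alpha)$.
\end{lem}

\begin{proof}
The first sentence is immediate from \eqref{u}. Put
\[
p=\frac{4-\alpha}3,\qquad p_1=2-\frac2p=\frac{2(1-\alpha)}{4-\alpha},\qquad p_2=2-\frac{2-\alpha}p=\frac{2+\alpha}{4-\alpha},\qquad\mu=p_1p_2 .
\]
Then $p_1+p_2=1$, and $\mu$ has the sign of $1-\alpha$.

Let $X=u^p$. The energy integral of \eqref{u} gives $X'^2=p^2Y(X)$, where $Y+X^2$ is a linear combination of $X^{p_1}$ and $X^{p_2}$. For $\alpha=0$ it is a combination of $X^{1/2}$ and $X^{1/2}\log X$ instead. In all cases,
\[
-Y_{XX}-\mu Y/X^2=2+\mu,\qquad\Theta=\frac2p\int_{X_{\min}}^{X_{\max}}\frac{dX}{\sqrt Y}.
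\]
Both relations are invariant under $(X,Y)\mapsto(kX,k^2Y)$. So we may assume that $X$ ranges over $[\delta-1,\delta+1]$, where
\[
\delta=\frac{r_{\max}^p+r_{\min}^p}{r_{\max}^p-r_{\min}^p}>1,\qquad\frac{d\delta}{de}<0.
\]
With $Z(x)=Y(\delta+x)$ we obtain
\[
\mathcal D_\delta Z:=-Z_{xx}-\frac{\mu Z}{(\delta+x)^2}=2+\mu,\qquad Z(\pm1)=0,\qquad\Theta=\frac2p\int_{-1}^1\frac{dx}{\sqrt Z}.
\]
The operator $\mathcal D_\delta$ annihilates the positive function $(\delta+x)^{p_2}$, so it satisfies the maximum principle on $[-1,1]$. Differentiating in $\delta$ gives
\[
\mathcal D_\delta(\partial_\delta Z)=-\frac{2\mu Z}{(\delta+x)^3},\qquad\partial_\delta Z(\pm1)=0.
\]
Thus $-\partial_\delta Z$ has the strict sign of $\mu$ in $(-1,1)$. The zeros of $Z$ at $\pm1$ are simple, so we may differentiate under the integral:
\begin{equation}\label{dTheta}
\partial_\delta\Theta=\frac1p\int_{-1}^1(-\partial_\delta Z)\,Z^{-3/2}\,dx .
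\end{equation}
This has the sign of $\mu$, which proves the claim on $d\Theta/de$ and the first bound.

The function $Z_1=2^{2-p_2}(1+x)^{p_2}-(1+x)^2$ solves the same problem with $\delta=1$, and
\[
\mathcal D_\delta(Z_1-Z)=\mu\big((1+x)^{-2}-(\delta+x)^{-2}\big)Z_1.
\]
So $Z_1-Z$ has the sign of $\mu$. Since $\frac2p\int_{-1}^1Z_1^{-1/2}dx=\frac{2\pi}{p(2-p_2)}=\frac{2\pi}{2-\alpha}$, the second bound follows.
\end{proof}

\begin{lem}\label{slope}
Let $0<\alpha<1$. In the notation of Section~\ref{collision}, $\chi\ge C^{-1}\varrho^\alpha$ for $e$ close to $1$.
\end{lem}

\begin{proof}
From $c^2=v_0^2(r^{2-\alpha}-r^2)$ at the apsides we get $c\,\partial_c\log(\varrho/r_{\max})\to1/\ell$. Hence $c\,\partial_c\delta\asymp\delta-1\asymp\varrho^p$.

Write $Z=R_1X^{p_1}+R_2X^{p_2}-X^2$ with $X=\delta+x$. Put $q=p_2-p_1=\alpha/p\in(0,1)$ and $X_\pm=\delta\pm1$. The boundary conditions give
\[
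R_2=\frac{X_+^{2/p}-X_-^{2/p}}{X_+^q-X_-^q},\qquad R_1=X_+^{2/p}-R_2X_+^q .
\]
Since $2/p>1>q$, we have $\partial_\delta R_2\asymp(\delta-1)^{q-1}\to\infty$ as $\delta\to1$. For $|x|\le1/2$ it follows that
\[
-\partial_\delta Z=X^{p_1}(X_+^q-X^q)\,\partial_\delta R_2+O(1)\ge C^{-1}(\delta-1)^{q-1}.
\]
The integrand in \eqref{dTheta} is positive, and $Z\le Z_1\le C$. Therefore
\[
\chi=\partial_\delta\Theta\cdot c\,\partial_c\delta\ge C^{-1}(\delta-1)^q\asymp\varrho^\alpha.\qedhere
\]
\end{proof}

\end{document}
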